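\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cx}{{\mathbb C}}
\newcommand{\reals}{{\mathbb R}}
\newcommand{\hthree}{{\mathbb H}^3}
\newcommand{\disk}{{\mathbb D}}
\newcommand{\chat}{\widehat{\cx}}
\newcommand{\cU}{{\cal U}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\done}{\nopagebreak\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\begin{document}
\title{Maps of bounded energy and the Bers density conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof that every singly degenerate Kleinian surface group
without parabolics lies on the boundary of a Bers slice. Beyond the work of
Thurston and Bonahon on degenerate ends, it uses only classical analysis.
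\end{abstract}

\section{Introduction}

This paper concerns the approximation of degenerate Kleinian groups by
quasi-fuchsian ones. Fix a closed oriented surface $S$ of genus at least two,
and write $AH(S)$ for the space of marked Kleinian groups isomorphic to
$\pi_1(S)$. A quasi-fuchsian group in $AH(S)$ preserves two complementary disks
in $\chat$ and is determined by the two quotient Riemann surfaces $X$ and $Y$.
Holding $X$ fixed gives the {\em Bers slice} $B_X$, a bounded domain in the
space $P(X)$ of projective structures on $X$. On its boundary Bers found groups
for which the second disk has disappeared, so that the whole domain of
discontinuity is a single disk. These are the {\em singly degenerate} groups.
He expected all of them to arise in this way.

\begin{conj}[Bers \cite{Bers}]
A singly degenerate group with conformal boundary $X$ belongs to the closure
$\overline{B}_X$ of the Bers slice.
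\end{conj}

For groups without parabolics this was first proved in two halves. Minsky
\cite{Minsky:bounded} treated the case where the lengths of closed geodesics in
$\hthree/\Gamma$ are bounded below, by proving the ending lamination conjecture
for such manifolds. Bromberg \cite{Bromberg} treated the remaining case by
grafting along short geodesics and deforming the resulting hyperbolic
cone-manifolds. Our purpose is to give a much simpler proof of their combined
result, the main theorem of \cite{Bromberg}.

\medskip
\noindent
{\bf Theorem \ref{bers}}
{\em Let $\Gamma\in AH(S)$ be a singly degenerate group without parabolics, and
let $X$ be the conformal boundary of $\hthree/\Gamma$. Then
$\Gamma\in\overline{B}_X$.}

\medskip
More general density theorems are known. Brock and Bromberg \cite{BB} extended
the cone-manifold method to cusp-free manifolds with incompressible ends.
Namazi and Souto \cite{NS} and Ohshika \cite{Ohshika} proved density for all
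finitely generated Kleinian groups, using the ending lamination theorem of
Brock, Canary and Minsky \cite{Minsky:models,BCM}. Rees \cite{Rees} and Soma
\cite{Soma:geometric,Soma:volume} have given other approaches to that theorem.
Bromberg and Souto \cite{BS} announced an approach to density for manifolds of
bounded geometry that avoids it.

The proof given here uses no form of the ending lamination theorem, no model
manifolds, no cone-manifolds and no geometric limits. It makes no distinction
between bounded and unbounded geometry. Apart from the classical theory of Bers
and Maskit, it takes two facts from the subject of Kleinian groups, both due to
Thurston and Bonahon: pleated surfaces exit a degenerate end, and the limit set
of a singly degenerate group has measure zero.

Here is an outline. Let $\Omega$ be the domain of discontinuity of $\Gamma$ and
let $f_n:Y_n\to M=\hthree/\Gamma$ be pleated surfaces exiting the degenerate
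end. The quasi-fuchsian group determined by $X$ and $Y_n$ preserves disks
$\Omega_n^-$ and $\Omega_n^+$, and there is an equivariant conformal map
$\phi_n:\Omega\to\Omega^-_n$. We want to show that, suitably normalized,
$\phi_n$ tends to the identity.

Regard $\hthree\cup\chat$ as the closed unit ball in $\reals^3$. We map the
sphere into this ball by using $\phi_n^{-1}$ on $\Omega_n^-$ and the lift of
$f_n$ on $\Omega_n^+$. The main observation is Theorem~\ref{energy}: {\em these
maps are bounded in the Sobolev space $W^{1,2}$, for the Euclidean metric on
the ball}. The reason is that the $Y_n$ all have the same area, while the
Poincar\'e series of $\Gamma$ at exponent two is bounded independently of the
point whose orbit is summed.

It follows that if $\phi$ is a limit of the $\phi_n$, then $\phi^{-1}$ extends
to a $W^{1,2}$ map on the whole sphere. A length-area argument now shows that
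the limit group has no parabolics. It is not quasi-fuchsian, because the
surfaces exit the end. So it is singly degenerate and $\phi(\Omega)$ has full
measure. The extension of $\phi^{-1}$ is then holomorphic almost everywhere,
and by Weyl's lemma it is a M\"obius transformation.

The individual tools are old. Approximating $M$ by means of surfaces far out in
its end is the natural choice in Thurston's program. Combining potential theory
with the bounded area of such surfaces goes back to Thurston's proof that the
limit set has measure zero \cite[Chapter 8]{Thurston} and to Sullivan
\cite{Sullivan}. Lemma~\ref{series} is a form of the classical bound on the
Green's function of $M$, and Lemma~\ref{noparabolics} is the Courant--Lebesgue
argument \cite{Courant}. The use of Weyl's lemma is the usual passage from
Sobolev removability to conformal removability, as in \cite{JS}. What appears
to be new is the use of pleated surfaces to extend the conformal conjugacies
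with uniformly bounded energy, and the deduction of density from this.

\section{Preliminaries}

\subsection{Kleinian groups}
We take $\hthree$ to be the open unit ball in $\reals^3$ with the metric
$2|dx|/(1-|x|^2)$, and identify $\chat$ with the unit sphere by stereographic
projection. Kleinian groups are discrete and torsion-free. We will use their
convergence property: any sequence of distinct elements has a subsequence that
converges to a constant, locally uniformly on the complement in
$\hthree\cup\chat$ of one point of the limit set. In particular, if $\Gamma$
has domain of discontinuity $\Omega$ and $L\subset\hthree\cup\Omega$ is
compact, then for every $\epsilon>0$
\begin{equation}\label{shrink}
\diam(\gamma L)<\epsilon\quad\mbox{for all but finitely many }\gamma\in\Gamma,
\end{equation}
where the diameter is Euclidean.

\subsection{Degenerate groups}
A group in $AH(S)$ is {\em quasi-fuchsian} if it is conjugate to a Fuchsian
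group by a quasiconformal homeomorphism of $\chat$. We regard points of
Teichm\"uller space $T(S)$ as marked hyperbolic surfaces. If $Y\in T(S)$ and
$M$ is the quotient of $\hthree$ by a group in $AH(S)$, a {\em Lipschitz
surface} in $M$ is a $1$-Lipschitz map $f:Y\to M$ in the homotopy class
determined by the markings. Pleated surfaces are examples. A sequence
$f_n:Y_n\to M$ {\em exits} if each compact subset of $M$ meets only finitely
many of the images $f_n(Y_n)$.

\begin{theorem}[Maskit, Thurston, Bonahon]\label{tame}
Suppose that a group $G\in AH(S)$ has no parabolics and is not quasi-fuchsian,
and that its domain of discontinuity has a simply connected $G$-invariant
component $\Delta$. Then:
\begin{enumerate}
\item $\Delta$ is the whole domain of discontinuity, and $\chat-\Delta$ has
measure zero;
\item $\hthree/G$ contains an exiting sequence of Lipschitz surfaces.
\end{enumerate}
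\end{theorem}

The first assertion in (1) is due to Maskit \cite{Maskit}. Bonahon
\cite{Bonahon} proved that $\hthree/G$ is geometrically tame, and Thurston
\cite[Chapter 8]{Thurston} had shown that this gives exiting pleated surfaces
and a limit set of measure zero. See also \cite{Canary}.

\subsection{Projective structures and the Bers slice}
For the rest of the paper $\rho:\pi_1(S)\to PSL_2\cx$ is a discrete, faithful
representation whose image $\Gamma$ is singly degenerate and has no parabolics.
Its domain of discontinuity is the disk $\Omega$. We put $M=\hthree/\Gamma$,
and write $X$ and $\Sigma$ for the conformal and projective structures on the
closed surface $\Omega/\Gamma$. After conjugating we may assume that
$\infty\in\Omega$.

Let $\cU$ be the set of univalent maps $\phi:\Omega\to\chat$ such that
$\phi(z)=z+O(1/z)$ near $\infty$ and
$$\phi\circ\rho(g)=\rho_\phi(g)\circ\phi\qquad(g\in\pi_1(S))$$
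for some representation $\rho_\phi:\pi_1(S)\to PSL_2\cx$. The condition at
$\infty$ only removes the freedom to compose $\phi$ with a M\"obius
transformation. Write $\Omega_\phi=\phi(\Omega)$, and let $\Gamma_\phi$ be the
image of $\rho_\phi$.

Through $\rho_\phi$, the group $\pi_1(S)$ acts freely and properly
discontinuously on $\Omega_\phi$, so $\Gamma_\phi\in AH(S)$. Since the quotient
is compact, $\Omega_\phi$ is closed as well as open in the domain of
discontinuity of $\Gamma_\phi$. It is therefore a simply connected invariant
component. The quotient is a projective structure $\Sigma_\phi\in P(X)$, which
differs from $\Sigma$ by the Schwarzian derivative of $\phi$.

The following compactness statement is classical.

\begin{lemma}\label{compact}
Every sequence in $\cU$ has a subsequence $\phi_n$ converging locally uniformly
to some $\phi\in\cU$. Along it, $\phi_n^{-1}\to\phi^{-1}$ uniformly on compact
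subsets of $\Omega_\phi$, $\rho_{\phi_n}\to\rho_\phi$, and
$\Sigma_{\phi_n}\to\Sigma_\phi$ in $P(X)$.
\end{lemma}

{\bf Proof.} By Koebe's theorem the normalized univalent maps on $\Omega$ form
a compact family. By Rouch\'e's theorem a compact subset of the image of the
limit $\phi$ lies in $\phi_n(\Omega)$ for large $n$, and the inverses converge
uniformly on it. The transformation $\rho_{\phi_n}(g)$ sends $\phi_n(z)$ to
$\phi_n(\rho(g)z)$. Taking three values of $z$ shows that it converges, so
$\phi\in\cU$ and $\rho_{\phi_n}\to\rho_\phi$. Finally, the Schwarzian
derivatives converge locally uniformly and $X$ is compact. \done

In this notation, simultaneous uniformization and the Bers embedding read as
follows.

\begin{theorem}[Bers \cite{Bers:su,Bers}]\label{slice}
For each $Y\in T(S)$ there is a unique $\phi_Y\in\cU$ for which
$\Gamma_{\phi_Y}$ is quasi-fuchsian and the quotient of the second component
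$\chat-\overline{\Omega}_{\phi_Y}$, with its Poincar\'e metric, is the marked
surface $Y$. Every $\phi\in\cU$ with $\Gamma_\phi$ quasi-fuchsian is of this
form. The map $Y\mapsto\Sigma_{\phi_Y}$ is a homeomorphism from $T(S)$ onto its
image $B_X\subset P(X)$.
\end{theorem}

The assertion $\Gamma\in\overline{B}_X$ means that $\Sigma$ lies in the closure
of $B_X$ in $P(X)$.

\subsection{Sobolev maps}
The {\em energy} of a map $u$ from an open set $U\subset\chat$ to $\reals^3$ is
$$E(u)=\int_U|du|^2\,dA,$$
where $|du|$ is the Hilbert--Schmidt norm. The target always carries the
Euclidean metric. The integral is the same for every conformal metric on $U$.
We write $W^{1,2}$ for the Hilbert space $W^{1,2}(\chat,\reals^3)$, defined
using the round metric, and $\disk$ for the unit disk in $\cx$. We need four
textbook facts; see \cite{AIM,EG}.

\begin{enumerate}
\item[(S1)] Quasiconformal homeomorphisms preserve null sets. Precomposition
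with one preserves $W^{1,2}_{\rm loc}$ and changes energy by a bounded factor.

\item[(S2)] If $v\in W^{1,2}(\disk)$, then its extension by $v(z)=v(1/\bar z)$
lies in $W^{1,2}(\chat)$. If in addition $v$ is continuous and $v(z)\to0$ as
$|z|\to1$, then its extension by zero also lies in $W^{1,2}(\chat)$.

\item[(S3)] Let $u\in W^{1,2}$ and $p\in\cx$. For almost every $r$, the
restriction of $u$ to the circle $|z-p|=r$ agrees almost everywhere with an
absolutely continuous map whose speed is at most $|du|$.

\item[(S4)] (Weyl's lemma.) A function in $W^{1,2}_{\rm loc}(\cx,\cx)$ whose
$\bar\partial$-derivative vanishes almost everywhere agrees almost everywhere
with an entire function.
\end{enumerate}

\section{Maps of bounded energy}

In this section we use a Lipschitz surface $Y\to M$ to extend $\phi_Y^{-1}$ to
the whole sphere. The energy bound comes from the next lemma, in which it is
essential that the constant does not depend on $x$.

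\begin{lemma}\label{series}
There is a constant $C$, depending only on $\Gamma$, such that
$$\sum_{\gamma\in\Gamma}\left(1-|\gamma x|^2\right)^2\le C
\qquad\mbox{for all }x\in\hthree.$$
\end{lemma}

{\bf Proof.} Let $\nu_x$ be the visual probability measure on $\chat$ seen from
$x$. Choose a round disk $D\subset\Omega$ whose $\Gamma$-translates are
pairwise disjoint. Since $|x-\xi|\le2$ for $\xi$ on the unit sphere,
$$\nu_x(D)=\int_D\left(\frac{1-|x|^2}{|x-\xi|^2}\right)^2d\nu_0(\xi)
\ge\frac{\nu_0(D)}{16}\left(1-|x|^2\right)^2.$$
Apply this at each point $\gamma x$. As
$$\sum_{\gamma\in\Gamma}\nu_{\gamma x}(D)
=\sum_{\gamma\in\Gamma}\nu_x(\gamma^{-1}D)\le1,$$
we may take $C=16/\nu_0(D)$. \done

\begin{theorem}\label{energy}
Let $f:Y\to M$ be a Lipschitz surface. Then there is a map $u\in W^{1,2}$ that
agrees with $\phi_Y^{-1}$ on $\phi_Y(\Omega)$ and satisfies
$$|u|\le1,\qquad E(u)\le8\pi+\pi C|\chi(S)|.$$
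\end{theorem}

{\bf Proof.} Let $\rho_Y=\rho_{\phi_Y}$. Let $\Omega^-=\phi_Y(\Omega)$ and
$\Omega^+$ be the two components of its domain of discontinuity. Then
$\Omega^+$ is the universal cover of $Y$, and $f$ has a lift
$F:\Omega^+\to\hthree$ with $F\circ\rho_Y(g)=\rho(g)\circ F$. Define
$$u=\begin{cases}\phi_Y^{-1}&\mbox{on }\Omega^-,\\
F&\mbox{on }\Omega^+.\end{cases}$$
The common boundary of $\Omega^-$ and $\Omega^+$ is a quasicircle and has
measure zero, so $u$ is defined almost everywhere. It takes values in
$\hthree\cup\Omega$, and $u\circ\rho_Y(g)=\rho(g)\circ u$.

We first bound the energy of the two pieces. The map $\phi_Y^{-1}$ is a
conformal injection into the unit sphere, so
$$E(\phi_Y^{-1})=2\area(\Omega)\le8\pi.$$
Now give $\Omega^+$ its Poincar\'e metric. The map $F$ is $1$-Lipschitz for the
hyperbolic metric on $\hthree$. For the Euclidean metric we therefore have
$|dF|^2\le\frac12(1-|F|^2)^2$ almost everywhere. If $P\subset\Omega^+$ is a
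fundamental polygon, then $\area(P)=2\pi|\chi(S)|$. Equivariance and
Lemma~\ref{series} give
$$E(F)\le\frac12\int_P\sum_{\gamma\in\Gamma}
\left(1-|\gamma F(z)|^2\right)^2dA(z)\le\pi C|\chi(S)|.$$

It remains to check that $u\in W^{1,2}$, that is, that $u$ has no jump across
the quasicircle. No uniformity in $Y$ is needed here: once $u\in W^{1,2}$, its
energy is the sum of the two energies just estimated.

Choose a quasiconformal homeomorphism $w$ of $\chat$, with
$w(\disk)=\Omega^+$, that conjugates a Fuchsian representation $\rho_0$ to
$\rho_Y$. The reflection $j(z)=1/\bar z$ commutes with $\rho_0$. Consider the
two maps
$$v_+=u\circ w,\qquad v_-=u\circ w\circ j$$
from $\disk$ to $\hthree\cup\Omega$. They are continuous and bounded, they lie
in $W^{1,2}(\disk)$ by (S1), and $v_\pm\circ\rho_0(g)=\rho(g)\circ v_\pm$.
Choose a compact set $K\subset\disk$ whose $\rho_0$-translates cover $\disk$,
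and let $L=v_+(K)\cup v_-(K)$. Then
$$|v_+(z)-v_-(z)|\le\diam\left(\rho(g)L\right)
\qquad\mbox{for }z\in\rho_0(g)K.$$
Finitely many translates of $K$ form a compact subset of $\disk$, so
(\ref{shrink}) shows that $v_+(z)-v_-(z)\to0$ as $|z|\to1$.

Now $u\circ w$ is the sum of the extension of $v_-$ by reflection and the
extension of $v_+-v_-$ by zero. By (S2) it lies in $W^{1,2}$, and by (S1) so
does $u$. \done

\section{Rigidity}

Call $\phi\in\cU$ {\em extendable} if $\phi^{-1}$ agrees almost everywhere on
$\Omega_\phi$ with a map $u\in W^{1,2}$. We require nothing of $u$ outside
$\Omega_\phi$. In this section we determine which maps can be extendable.

\begin{lemma}\label{noparabolics}
If $\phi$ is extendable then $\Gamma_\phi$ has no parabolics.
\end{lemma}

{\bf Proof.} Suppose that $\rho_\phi(g)$ is parabolic, with fixed point $p$.
Then $p\notin\Omega_\phi$, and in particular $p\ne\infty$. The element
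$\rho(g)$ is loxodromic. Let $a_+$ and $a_-$ be its attracting and repelling
fixed points, and let $2\delta>0$ be the distance between them in $\reals^3$.

Choose a path $\alpha:\reals\to\Omega$ with $\alpha(t+1)=\rho(g)\alpha(t)$, and
let $\beta=\phi\circ\alpha$. As $t\to\pm\infty$ we have $\alpha(t)\to a_\pm$,
whereas $\beta(t)\to p$ in both directions. Choose $T$ so that $\alpha(s)$ and
$\alpha(t)$ are at least $\delta$ apart whenever $s\le-T$ and $t\ge T$. There
is an $r_0>0$ such that, for $0<r<r_0$, the circle $C_r=\{|z-p|=r\}$ meets both
$\beta((-\infty,-T])$ and $\beta([T,\infty))$. Thus $\phi^{-1}$ takes two
values at least $\delta$ apart on $C_r\cap\Omega_\phi$.

Let $u\in W^{1,2}$ extend $\phi^{-1}$. For almost every $r$, the absolutely
continuous map on $C_r$ given by (S3) equals $\phi^{-1}$ almost everywhere on
the relatively open set $C_r\cap\Omega_\phi$. By continuity the two agree
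everywhere on that set. Hence, for almost every $r<r_0$,
$$\delta^2\le\left(\int_{C_r}|du|\,ds\right)^2\le2\pi r\int_{C_r}|du|^2\,ds.$$
It follows that
$$E(u)\ge\int_0^{r_0}\frac{\delta^2}{2\pi r}\,dr=\infty,$$
a contradiction. \done

\begin{theorem}\label{rigid}
If $\phi$ is extendable, then either $\Gamma_\phi$ is quasi-fuchsian or $\phi$
is the identity.
\end{theorem}

{\bf Proof.} Assume that $\Gamma_\phi$ is not quasi-fuchsian. By
Lemma~\ref{noparabolics} we may apply Theorem~\ref{tame}(1) to it, so
$\Omega_\phi$ has full measure in $\chat$. Therefore $\phi^{-1}$ is defined
almost everywhere and, as a map to the unit sphere, it belongs to $W^{1,2}$.

Let $\psi$ denote $\phi^{-1}$ regarded as a complex-valued function, defined
almost everywhere on $\cx$. Since $\phi$ is continuous and fixes $\infty$, the
values of $\phi^{-1}$ on any bounded set avoid a neighborhood of $\infty$.
Away from such a neighborhood stereographic projection is smooth with bounded
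derivatives, so $\psi\in W^{1,2}_{\rm loc}(\cx,\cx)$.

On the open set $\Omega_\phi\cap\cx$ the function $\psi$ is holomorphic, so
$\bar\partial\psi=0$ almost everywhere. By (S4), $\psi$ is the restriction of
an entire function. Since $\psi(z)=z+O(1/z)$ near $\infty$, Liouville's theorem
gives $\psi(z)=z$. \done

\section{The Bers conjecture}

We now combine the two preceding sections. The argument identifies the
approximating groups explicitly.

\begin{theorem}\label{converge}
Let $f_n:Y_n\to M$ be any exiting sequence of Lipschitz surfaces. Then
$\phi_{Y_n}\to\id$ locally uniformly on $\Omega$. Consequently
$\Sigma_{\phi_{Y_n}}\to\Sigma$ in $P(X)$, and the quasi-fuchsian groups with
conformal boundary $X$ and $Y_n$ converge to $\Gamma$ in $AH(S)$.
\end{theorem}

{\bf Proof.} Write $\phi_n=\phi_{Y_n}$. By Lemma~\ref{compact} it suffices to
show that the limit $\phi\in\cU$ of any convergent subsequence is the identity.
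Pass to such a subsequence.

Theorem~\ref{energy} provides extensions $u_n$ of $\phi_n^{-1}$ that are
bounded in $W^{1,2}$. After passing to a further subsequence they converge
weakly to some $u\in W^{1,2}$. On each compact subset of $\Omega_\phi$ they
converge uniformly to $\phi^{-1}$. Hence $u=\phi^{-1}$ almost everywhere on
$\Omega_\phi$, and $\phi$ is extendable. By Theorem~\ref{rigid}, we need only
rule out the possibility that $\Gamma_\phi$ is quasi-fuchsian.

If it is, then $\phi=\phi_Y$ for some $Y\in T(S)$. Since
$\Sigma_{\phi_n}\to\Sigma_\phi$, Theorem~\ref{slice} gives $Y_n\to Y$. Fix a
nontrivial $g\in\pi_1(S)$. The lengths of the corresponding closed geodesics on
the $Y_n$ are then bounded by some $\ell$. Because $f_n$ is $1$-Lipschitz,
$f_n(Y_n)$ meets the image in $M$ of the set
$$\{x\in\hthree: d_{\hthree}(x,\rho(g)x)\le\ell\}.$$
As $\rho(g)$ is loxodromic, this set lies within a bounded distance of its
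axis. Its image therefore lies in a compact neighborhood of a closed geodesic
of $M$. This contradicts the assumption that the surfaces exit. \done

By Theorem~\ref{tame}(2), $M$ contains an exiting sequence of Lipschitz
surfaces. The projective structures $\Sigma_{\phi_{Y_n}}$ all lie in $B_X$, so
Theorem~\ref{converge} gives the main result.

\begin{theorem}\label{bers}
Let $\Gamma\in AH(S)$ be a singly degenerate group without parabolics, and let
$X$ be the conformal boundary of $\hthree/\Gamma$. Then
$\Gamma\in\overline{B}_X$.
\end{theorem}

\end{document}
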